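# A short proof of the classification of pure traces for the discrete Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handelman determined the pure traces (extremal space-time harmonic functions) of the standard random walk on the discrete Heisenberg group. We derive the central case of his classification from one double count and de Finetti's theorem, with no estimate for partition functions. Two further elementary arguments give the whole pure trace space and its topology. An appendix shows that the other two headline theorems of his paper are false as stated, and repairs one of them.

## 1. Introduction

### Setting

Let $G=\langle g,h\rangle$ be the Heisenberg group, with $hg=zgh$ and $z$ central. Handelman [H] attaches dimension groups $R_f$ and $\overline R_f$ to left multiplication by $f=1+g+g^{-1}+h+h^{-1}$ and by $\overline f=g+h$. Let $S$ be the support of $f$ or of $\overline f$. A normalized trace is a family of numbers $\tau[\gamma,n]\ge0$, for $\gamma\in S^n$, such that
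$$\tau[1,0]=1,\qquad \tau[\gamma,n]=\sum_{s\in S}\tau[s\gamma,n+1].$$

Regard $S$ as an alphabet. A word $w=s_1\dots s_n$ has length $|w|=n$ and *value* $\bar w=s_n\cdots s_1\in G$. Write $w\sim w'$ if the two words have the same length and value. For a finite measure $\mu$ on the space $S^{\mathbb N}$ of *paths*, let $\mu[w]$ be the measure of the set of paths beginning with $w$. Call $\mu$ *central* if $w\sim w'$ implies $\mu[w]=\mu[w']$.

The formula $\mu[w]=\tau[\bar w,|w|]$ identifies normalized traces with central probability measures. The *pure* ones are the extreme points. The topology is that of convergence of each $\mu[w]$.

Take $S=\{g,h\}$. A word with $a$ letters $g$ and $k$ letters $h$ has value $z^rg^ah^k$, where $r$ counts the pairs of positions at which a $g$ precedes an $h$. This gives three families of central measures.

* For $0\le t\le1$, $\psi_t$ is the Bernoulli measure in which $g$ has probability $t$.
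* For $r\ge0$ and $k\ge1$, or for $r=k=0$, $\tau_{r,k}$ is the uniform measure on the finite set
$$C_{r,k}=\Big\{g^{m_k}h\,g^{m_{k-1}}h\cdots g^{m_1}h\,g^\infty:\ \sum_j jm_j=r\Big\}.$$
It is central because, for $w\sim w'$ and any path $x$, we have $wx\in C_{r,k}$ if and only if $w'x\in C_{r,k}$.
* $\tau'_{r,k}$ is the uniform measure on $C'_{r,k}$, obtained from $C_{r,k}$ by exchanging $g$ and $h$. It is written $\tau^{k,r}$ in [H].

Note that $\psi_1=\tau_{0,0}$ and $\psi_0=\tau'_{0,0}$.

### The theorems

The main theorem is the following.

**Theorem 1** ([H, Theorem 14.5]). *The pure normalized traces of $\overline R_f$ are exactly the $\psi_t$ with $0<t<1$, the $\tau_{r,k}$, and the $\tau'_{r,k}$.*

Two complements complete the classification.

**Theorem 2** ([H, §13 and end of §14]). *The pure normalized traces of $R_f$ are exactly:*

1. *the Bernoulli measures whose letter probabilities satisfy $\rho_g\rho_{g^{-1}}=\rho_h\rho_{h^{-1}}=\rho_1^2>0$, that is, the normalized positive characters;*
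2. *the measures of Theorem 1 and their images under the automorphisms $g\mapsto g^{\pm1}$, $h\mapsto h^{\pm1}$.*

The function $I(\beta)=\int_0^1 y/(e^{\beta y}-1)\,dy$ decreases continuously and strictly from $\infty$ to $0$ on $(0,\infty)$. Put $t(\alpha)=e^{-\beta}$, where $I(\beta)=\alpha^{-2}$. With $t(0)=1$ and $t(\infty)=0$, this is a bijection from $[0,\infty]$ to $[0,1]$.

**Theorem 3** ([H, Theorem 13.4]). *As $r+k\to\infty$, a sequence $\tau_{r,k}$ converges if and only if $k/\sqrt r$ has a limit $\alpha\in[0,\infty]$. The limit is then $\psi_{t(\alpha)}$. Consequently:*

* *the accumulation points of $\{\tau_{r,k}\}$, and those of $\{\tau'_{r,k}\}$, are exactly the $\psi_t$ with $0\le t\le1$;*
* *both pure trace spaces are compact, and their non-Bernoulli points are isolated.*

### Previous work

Vershik and Malyutin announced the list of ergodic central measures of $G$, without proof, in [VM1, Theorem 6.4]. The papers [VM2, VM3] study the geodesics involved.

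Handelman's proof occupies Sections 12–14 of [H]. It uses an exact formula for word length, extension theorems for traces, Margulis's theorem [M], and Szekeres's asymptotic formula for restricted partitions [Sz]. His proof of Theorem 1 depends on Theorem 3.

The simplest earlier argument I know is Benoist's [B1], generalized in [B2]. He proves the analogue of Theorem 1 for harmonic functions defined on all of $G$. The heart of his proof is a ratio limit theorem for the number of partitions in a box. This uses the unimodality of Gaussian binomial coefficients, upper and lower bounds for partition numbers in several ranges, and a double count of corners. A further argument disposes of the region where the ratio limit theorem does not apply.

### What is new

The proofs are new; Theorems 1–3 are not. We keep Benoist's double count of corners, but carry it out under the unknown measure instead of inside a set of partitions. Benoist must show that most partitions in a box have many corners. We need only the fact that a path which is not eventually constant has infinitely many corners. The ratio limit theorem, unimodality, the partition estimates and the exceptional region all disappear.

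Section 2 is the entire proof of Theorem 1. Its only outside input is de Finetti's theorem: *over a finite alphabet, a finite measure invariant under finite permutations of the coordinates is a mixture of Bernoulli measures, and the mixing measure is unique.* Such a measure is called *exchangeable*.

Section 3 proves Theorem 2 without the word-length formula or Margulis's theorem. Section 4 proves Theorem 3 without Szekeres's formula or a local limit theorem. No result of [H] or [B1] is used.

## 2. Proof of Theorem 1

**Lemma.** *Let $\mu$ be a finite central measure on $\{g,h\}^{\mathbb N}$ that gives measure zero to the eventually constant paths. Then $\mu$ is exchangeable.*

*Proof.* Let $w=u\,gh\,v$ and $w'=u\,hg\,v$, for arbitrary words $u,v$. It suffices to show that $\mu[w]=\mu[w']$.

Let $U(y)$ and $D(y)$ count the occurrences of $gh$ and of $hg$ as consecutive letters of a word $y$. These occurrences alternate, so $U(y)\le D(y)+1$. Write $y\to y'$ if $y'$ arises from $y$ by changing one $hg$ into $gh$. In that case
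$$wy\sim w'y'\qquad\text{and}\qquad U(y')\le U(y)+1\le D(y)+2.$$
Exactly $D(y)$ arrows leave $y$, and exactly $U(y')$ arrows enter $y'$. Summing over words of length $n$,
$$\mu[w']=\sum_{y'}\mu[w'y']\ \ge\ \sum_{y\to y'}\frac{\mu[w'y']}{U(y')}\ \ge\ \sum_{y\to y'}\frac{\mu[wy]}{D(y)+2}\ =\ \sum_y\frac{D(y)}{D(y)+2}\,\mu[wy].$$
Almost every path contains $hg$ infinitely often. By dominated convergence, the last sum tends to $\mu[w]$ as $n\to\infty$. Thus $\mu[w']\ge\mu[w]$. Exchanging the roles of $g$ and $h$ gives the reverse inequality. ∎

*Proof of Theorem 1.* Let $\mu$ be a central probability measure. The finite sets $C_{r,k}$ and $C'_{r,k}$ partition the eventually constant paths. Two paths in the same set have equivalent prefixes of every sufficiently large length, so they have the same mass. The restriction of $\mu$ to each set is therefore a multiple of $\tau_{r,k}$ or $\tau'_{r,k}$.

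Subtract these restrictions. The remainder is central and satisfies the hypothesis of the Lemma. By de Finetti's theorem,
$$\mu=\sum c_{r,k}\tau_{r,k}+\sum c'_{r,k}\tau'_{r,k}+\int_{(0,1)}\psi_t\,d\nu(t).$$
This representation is unique: $c_{r,k}=\mu(C_{r,k})$, $c'_{r,k}=\mu(C'_{r,k})$, and $\nu$ is the unique mixing measure of the remainder. Hence the extreme points are exactly the listed measures. ∎

**Remark.** The Lemma also replaces the ratio limit theorem in [B1]. Suppose $\Phi\ge0$ on $G$ satisfies $\Phi(\gamma)=\Phi(g\gamma)+\Phi(h\gamma)$, and that $\Phi(g^n\gamma)\to0$ and $\Phi(h^n\gamma)\to0$ for every $\gamma$. Applying the Lemma to $\mu[w]=\Phi(\bar w\gamma)$ gives $\Phi(hg\gamma)=\Phi(gh\gamma)$. So $\Phi$ is invariant under the centre, which is the conclusion for which Benoist needs that theorem.

## 3. Proof of Theorem 2

Now $S=\{\iota,g^{\pm1},h^{\pm1}\}$, where $\iota$ is the identity regarded as a letter. A word $w$ traces a walk in $\mathbb Z^2=G/\langle z\rangle$, with displacement $\pi(w)$. A *loop* is a nonempty word with displacement zero, or equivalently with central value.

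Let $\mu$ be pure, and put $\lambda=\mu[\iota]$. By purity, every central measure dominated by $\mu$ is a multiple of $\mu$.

**Loops.** This step is the familiar argument with a distorted centre; compare [M] and [VM1, §§3–5]. If $v$ is a loop, then $vw\sim wv$, so the central measure $w\mapsto\mu[vw]$ is dominated by $\mu$. Hence
$$\mu[vw]=\mu[v]\,\mu[w].\tag{1}$$

Let $\bar v=z^k$. The commutator of $h^N$ and $g^{kN}$ gives a loop $c_N$ of length $O(N)$ and value $z^{kN^2}$. For large $N$, the word $v^{N^2}$ is equivalent to $c_N$ padded with letters $\iota$. By (1),
$$\mu[v]^{N^2}\le\lambda^{|v|N^2-|c_N|},$$
so $\mu[v]\le\lambda^{|v|}$. The same holds for the inverse word $v'$, and $\mu[v]\mu[v']=\lambda^{2|v|}$. Therefore
$$\mu[v]=\lambda^{|v|}\quad\text{for every loop }v.\tag{2}$$

**The case $\lambda>0$.** If $w,w'$ have the same length and displacement, then $vw\sim\iota^{|v|}w'$ for some loop $v$. By (1) and (2), $\mu[w]=\mu[w']$. In particular $\mu[sw]=\mu[ws]\le\mu[w]$ for each letter $s$, and purity gives $\mu[sw]=\mu[s]\mu[w]$. So $\mu$ is Bernoulli. It is of type 1 because $gg^{-1}\sim hh^{-1}\sim\iota\iota$.

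**The case $\lambda=0$.** Call $w$ *null* if $\mu[w]=0$. By (1) and (2), every word containing a loop is null.

Define the *defect* $\delta(w)=|w|-\|\pi(w)\|_1$. It depends only on the class of $w$, and it does not decrease when $w$ is extended. We show that every word of positive defect is null.

Suppose that $w$ is not null and $\delta(w)>0$. Since $w$ contains no $\iota$, its defect is even, so $\delta(w)\ge2$. Choose $w_0$ of defect zero with $\pi(w_0)=\pi(w)$. Write $\bar w=z^k\bar w_0$ and put $L=(2|k|+1)^2$.

A loop-free word $v$ of length $L$ visits $L+1$ distinct points. It therefore has a prefix $u$ such that some coordinate of $\pi(u)$ is $\pm k$. Replacing $u$ by $sus^{-1}$, for a suitable generator $s$ in the other direction, gives a word $v^*$ of length $L+2$ and value $z^k\bar v$. (This insertion is also used in [H, §§12–13].) For every word $y$,
$$w\,y\,v\ \sim\ w_0\,y\,v^*\,\iota^{\delta(w)-2}.\tag{3}$$
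Some extension $wv$ with $|v|=L$ is not null, so (3) forces $\delta(w)=2$. Thus *every* word that is not null has defect $0$ or $2$.

Let $T$ be the first time at which a path has positive defect. Suppose that $wyv$ is not null, with $|y|=n$ and $|v|=L$. Then $\delta(wy)=\delta(wyv)=2$, so $\delta(w_0y)=0$ and $\delta(w_0yv^*)=2$. Hence $n<T<\infty$ on the cylinder of $w_0yv^*$. For fixed $v$, these cylinders are disjoint as $y$ varies. By (3),
$$\mu[w]=\sum_{|v|=L}\ \sum_{|y|=n}\mu[wyv]\ \le\ 5^L\,\mu(n<T<\infty).$$
The right side tends to $0$ as $n\to\infty$, a contradiction.

So almost every path lies in $Q^{\mathbb N}$ for one of the four alphabets $Q=\{g^{i},h^{j}\}$, $i,j\in\{\pm1\}$. Whether a word uses only letters of $Q$ is determined by its length and displacement. The restriction of $\mu$ to $Q^{\mathbb N}$ is therefore central. By purity, $\mu$ is carried by a single $Q^{\mathbb N}$, and Theorem 1 shows that it is of type 2.

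**The listed measures are pure.** The central probability measures carried by $Q^{\mathbb N}$ form a face, so those of type 2 are pure by Theorem 1.

A measure $\mu$ of type 1 is central, because $\mu[w]$ depends only on $|w|$ and $\pi(w)$. By Choquet's theorem for metrizable compact convex sets, $\mu$ is a mixture of pure measures. Since $\mu$ has no atoms, the countably many atomic pure measures receive no weight. All the other pure measures are Bernoulli. Uniqueness in de Finetti's theorem now shows that the mixture is concentrated at $\mu$, so $\mu$ is pure. ∎

This also recovers the identification in [H] of the Bernoulli pure traces with the Newton polygon $|X|+|Y|\le1$. Send such a measure to its mean step $(X,Y)=(\rho_g-\rho_{g^{-1}},\rho_h-\rho_{h^{-1}})$. The letter probabilities are recovered from
$$\lambda+\sqrt{X^2+4\lambda^2}+\sqrt{Y^2+4\lambda^2}=1,$$
which has a solution $\lambda\ge0$, necessarily unique, exactly when $|X|+|Y|\le1$.

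## 4. Proof of Theorem 3

It suffices to show that $r+k\to\infty$ and $k/\sqrt r\to\alpha$ imply $\tau_{r,k}\to\psi_{t(\alpha)}$. The converse follows by passing to subsequences. The two consequences follow from Theorems 1 and 2, since every $\alpha$ occurs and the Bernoulli pure traces form a compact set.

Let $p(r,k)=|C_{r,k}|$ be the number of partitions of $r$ into parts at most $k$, taken to be $0$ for $r<0$. For $k\ge1$ it is nondecreasing in $r$, since one can add a part equal to $1$. So
$$F(s)=p(r-s,k)/p(r,k)$$
is nonincreasing. Under $\tau=\tau_{r,k}$, the run length $m_j$ is the number of parts equal to $j$ in a uniform partition. Removing parts gives
$$\tau(m_j\ge l_j\text{ for all }j)=F\Big(\sum_j jl_j\Big).\tag{4}$$
Taking expectations in $r=\sum jm_j$ gives the classical identity
$$r\,p(r,k)=\sum_{j=1}^k\sum_{l\ge1}j\,p(r-jl,k).\tag{5}$$

**The case $\alpha=\infty$.** Here $k\to\infty$. For fixed $i$, (5) gives
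$$r\ge\sum_{j\le k-i}jF(j)\ge\tfrac12(k-i)^2F(k-i).$$
So $\tau(m_{k-i}\ge1)=F(k-i)\to0$, and $\tau\to\psi_0$.

**The case $\alpha=0$.** Here $k^2/r\to0$. If $k=1$, then $m_k=r$. If $k\ge2$, put $q(s)=p(s,k-1)$. Identity (5) for $q$, and the monotonicity of $q$, give
$$r\,q(r)\ \le\ k\sum_{s\le r}q(s)\ \le\ k^2\sum_{l\ge0}q(r-kl)\ =\ k^2p(r,k).$$
Thus $\tau(m_k=l)=q(r-kl)/p(r,k)\le k^2/r$ for every $l$. So $m_k\to\infty$ in probability, and $\tau\to\psi_1$.

**The case $0<\alpha<\infty$.** Let $I(\beta)=\alpha^{-2}$. We use Fristedt's conditioning device [F]. Under a probability $\mathbb P$, let $m_1,\dots,m_k$ be independent with $\mathbb P(m_j\ge l)=e^{-\theta jl}$, and put $N=\sum jm_j$. Conditioning on $N=r$ gives $\tau$. Also, $\mathbb P(N=n)$ is proportional to $p(n,k)e^{-\theta n}$.

Choose $\theta>0$ so that $\mathbb EN=r-k^{7/4}$. The mean $\mathbb EN=\sum_j j/(e^{\theta j}-1)$ decreases in $\theta$. At $\theta=u/k$ it equals $k^2(I(u)+o(1))$, by Riemann sums. Hence $k\theta\to\beta$. Moreover
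$$\operatorname{Var}N=\sum_{j=1}^k\frac{j^2}{4\sinh^2(\theta j/2)}\le\frac{k}{\theta^2}=O(k^3).$$
By Chebyshev's inequality, for large $k$ some $n\in[r-2k^{7/4},r]$ has $\mathbb P(N=n)\ge k^{-2}$. Since $p(r,k)\ge p(n,k)$,
$$\mathbb P(N=r)\ge k^{-2}e^{-2\theta k^{7/4}}=e^{-o(k)}.\tag{6}$$

Fix $l\ge1$, and let $J\subset\{1,\dots,k\}$ have size at least a fixed positive multiple of $k$. By Hoeffding's inequality, the proportion of $j\in J$ with $m_j\ge l$ differs from its mean by more than $\eta$ with $\mathbb P$-probability at most $2e^{-2\eta^2|J|}$. By (6), this event has $\tau$-probability tending to $0$, for each $\eta>0$. Taking expectations under $\tau$,
$$\frac1{|J|}\sum_{j\in J}F(jl)=\frac1{|J|}\sum_{j\in J}e^{-\theta jl}+o(1).\tag{7}$$

Suppose that $s/k\to L$, a positive integer. Take $l=2L$ and $0<\varepsilon<\frac12$. Apply (7) to the integers in $[s/l,\ s/l+\varepsilon k]$ and to those in $[s/l-\varepsilon k,\ s/l]$. As $F$ is nonincreasing,
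$$e^{-\beta(L+\varepsilon l)}-o(1)\le F(s)\le e^{-\beta(L-\varepsilon l)}+o(1).$$
So $F(s)\to t^L$, where $t=e^{-\beta}$. By (4),
$$\tau(m_k\ge l_0,\dots,m_{k-i}\ge l_i)\longrightarrow t^{\,l_0+\dots+l_i}.$$
The successive runs of $g$ thus converge to independent geometric variables with ratio $t$. This says that $\tau\to\psi_t$. ∎

## Appendix. The other two headline theorems of [H]

Nothing above depends on this appendix. I know of no earlier record of these counterexamples.

### A. Maximal order ideals

Let $f$ be an element of a group ring with nonnegative coefficients, whose support $S$ contains $1$ and generates the group as a semigroup. Let $M$ be a maximal order ideal of $R_f=\varinjlim(\mathbb Z^{S^m},f\times)$. Theorem 9.1 of [H] asserts that:

* (a) the sets $\Gamma'_{m,M}=\{\gamma\in S^m:[\gamma,m]\notin M,\ [\gamma,m-1]\notin R_f\}$ have bounded size;
* (b) $R_f/M$ has a unique normalized trace;
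* (c) $R_f/M$ is stationary.

**Proposition A.** *All three assertions fail for some $M$ when the group is $\langle a,b,c,y\mid ab=ba\rangle$ and*
$$f=1+a^{-1}+b^{-1}+c^{-1}+a+yay^{-1}+b+2\,yby^{-1}+c+yc+cy^{-1}.$$

*Proof.* The support generates the group as a semigroup. Let $\deg$ be the homomorphism to $\mathbb Z$ sending $a,b,c$ to $1$ and $y$ to $0$. The terms of $f$ of degree one are $(T_x)_{ij}\,y^ixy^{-j}$, for $x\in\{a,b,c\}$ and $i,j\in\{0,1\}$, where
$$T_a=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad T_b=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad T_c=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$
Put $\omega_0=c$ and $\omega_n=c\,a^nb^{2n-1}\omega_{n-1}$. Let $V_0=\{1\}$. For $m\ge1$, let $V_m$ consist of the elements of degree $m$ of the form
$$y^ia^pb^q\omega_{n-1},\qquad i\in\{0,1\},\quad n\ge1,\quad 0\le p\le n,\quad 0\le q\le 2n-1.$$
The matrices have no zero row or column. So $V_m\subset S^m$, and each element of $V_m$ has a successor in $V_{m+1}$.

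If a product of $m$ elements of $S$ lies in $V_m$, every factor has degree one. By the normal form in free products, all powers of $y$ except the leftmost must cancel. The remaining word in $a,b,c$ is determined up to commuting $a$ with $b$. Hence all predecessors of elements of $V_m$ lie in $V_{m-1}$.

Restriction to the sets $V_m$ therefore maps $R_f$ onto $\varinjlim\mathbb Z^{V_m}$, with kernel an order ideal $M$. We have $\Gamma'_{m,M}=V_m$, the condition $[\gamma,m-1]\notin R_f$ being forced by degree. At $m=\deg\omega_{n-1}+n$ this set has $2(n+1)$ elements. So (a) fails.

At level $\deg\omega_n$ the only vertices are $\omega_n$ and $y\omega_n$. The transition matrix from level $\deg\omega_{n-1}$ to this level is $\binom{3n-1}{n}T_cT_b^{2n-1}$. It is a positive multiple of
$$T_b^{-n}K_nT_b^{\,n-1},\qquad K_n=\begin{pmatrix}2^{-n}&1\\1&0\end{pmatrix}.$$
The product of two consecutive such matrices is strictly positive. So the quotient is simple, and $M$ is maximal.

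After a diagonal rescaling, the traces of the quotient correspond to the nonzero nonnegative solutions of $(x_{n-1},x_n)=(x_n,x_{n+1})K_n$, that is,
$$x_{n+1}=x_{n-1}-2^{-n}x_n\qquad(n\ge1).$$
Every choice of $(x_2,x_3)\in[1,2]^2$ gives a positive solution. Indeed $x_0,x_1>0$, and induction gives $\frac12\le x_n\le2$ for $n\ge2$, because $\sum_{n\ge3}2^{1-n}=\frac12$. So (b) fails. A simple stationary dimension group has a unique normalized trace, by Perron–Frobenius, so (c) fails too. ∎

The same proof works with real coefficients.

### B. The property SWC

A *weight* on a group $G$ is a subadditive function $\ell:G\to\mathbb Z_{\ge0}$ with $\ell(1)=0$ and finite level sets. The group has *SWC* if there are a weight $\ell$, a finite set $W$ and a constant $C\ge0$ such that
$$\max_{w\in W}\ell(\gamma w\gamma')\ge\ell(\gamma)+\ell(\gamma')-C\qquad\text{for all }\gamma,\gamma'.$$

Let $\Lambda\cong\mathbb Z^d$ be normal in $G$, with finite quotient $K$. Theorem 3.1 of [H] asserts that $G$ has SWC if and only if $\Lambda\otimes\mathbb Q$ is multiplicity-free and has no nonzero fixed vector.

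For a counterexample, take $K=S_3$, $\Lambda=\{x\in\mathbb Z^K:\sum_jx_j=0\}$ and $G=\Lambda\rtimes K$. Put $\ell(x,k)=\max_jx_j$. Since $K$ permutes the coordinates transitively, the largest coordinates of any two vectors can be aligned. So SWC holds with $W=K$ and $C=0$. But the two-dimensional irreducible representation occurs twice.

The right condition is cyclicity, which is the property Handelman's argument actually works with. The proof below uses his gauge functions, and shortens the converse by differentiating.

**Proposition B.** *$G$ has SWC if and only if $\Lambda\otimes\mathbb Q$ is a cyclic $\mathbb QK$-module with no nonzero fixed vector.*

*Proof.* Rational representations of $K$ are self-dual, so we may test cyclicity on the dual.

Suppose the condition holds. Choose $v\in\operatorname{Hom}(\Lambda,\mathbb Z)$ whose orbit spans the dual, and put $L(x)=\max_kv(kx)$. The orbit sums to zero, so $L>0$ on $\mathbb R^d\setminus\{0\}$. The function $L$ is $K$-invariant and subadditive, and
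$$\max_kL(x+ky)=L(x)+L(y).\tag{8}$$
Let $W$ be a transversal of $\Lambda$, and let $\sigma(\gamma)\in W$ represent $\gamma$. The map $c(\gamma)=\sum_{w\in W}\gamma w\,\sigma(\gamma w)^{-1}\in\Lambda$ satisfies $c(\gamma\gamma')=c(\gamma)+\gamma\cdot c(\gamma')$, and $c(x)=|K|x$ on $\Lambda$. So $\ell=L\circ c$ is a weight. As $c(\gamma w\gamma')$ differs boundedly from $c(\gamma)+\gamma w\cdot c(\gamma')$, identity (8) gives SWC.

Conversely, assume SWC, and put $L(x)=\lim_n\ell(nx)/n$ on $\Lambda$. This function is $K$-invariant, subadditive, positively homogeneous and Lipschitz. It therefore extends to a convex function on $\mathbb R^d$ with the same properties. Applying SWC to $nx$ and $ny$ gives (8) on $\Lambda$, and hence on $\mathbb R^d$. Take $x$ at which $L$ is differentiable, with derivative $v$. Replacing $y$ by $\varepsilon y$ in (8) and letting $\varepsilon\downarrow0$ gives
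$$L(y)=\max_kv(ky).\tag{9}$$

For $x\in\Lambda$, iterating SWC gives an element $xw_1xw_2\cdots w_{n-1}x$ of weight at least $n\ell(x)-nC$. This element equals $(\sum_kn_k\,kx)\,w_1\cdots w_{n-1}$, with $n_k\ge0$ and $\sum n_k=n$. Its weight is thus at most $nL(x)+n\max_W\ell+o(n)$. So $\ell-L$ is bounded above on $\Lambda$.

It follows that $L(y)>0$ for every real $y\ne0$. Otherwise $\ell$ would be bounded on the infinitely many lattice points near the ray through $y$. By (9), the orbit of $v$ spans the dual. This is an open condition on $v$, so it also holds for some rational $v$. Finally, a fixed vector $y$ has $L(y)+L(-y)=0$ by (9), so $y=0$. ∎
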